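\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defis}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{Coarse medians cannot always be made equivariant,\\ even up to quasi-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} We construct a CAT(0) group $G$ which is coarse median, and is a hierarchically hyperbolic space, such that no group quasi-isometric to $G$ has a coarsely equivariant coarse median. In particular, $G$ is not quasi-isometric to any hierarchically hyperbolic group. The same group is quasi-isometric to an injective metric space, but to none whose isometry group is cobounded.
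\end{minipage}
\end{center}

\section*{Introduction}

Several notions of non-positive curvature for a finitely generated group come in two versions. The first asks for some structure on the Cayley graph, and is invariant under quasi-isometry. The second also asks the group to preserve this structure. Thus a group may be a hierarchically hyperbolic space or a hierarchically hyperbolic group (see~\cite{BHS}). It may be quasi-isometric to an injective metric space, or act properly and coboundedly on one (see~\cite{Lang,HHP}). The same distinction exists for the coarse medians of Bowditch (see~\cite{Bow,Fio}).

\begin{defis}[Bowditch]
A \emph{coarse median} on a metric space $(X,d)$ is a map $\mu:X^3\to X$ for which there are $k\geq 1$ and $h:\N\to[0,\infty)$ with the following two properties.
\begin{itemize}
\item We always have $d(\mu(a,b,c),\mu(a',b',c'))\leq k(d(a,a')+d(b,b')+d(c,c'))+h(0)$.
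\item Given $A\subset X$ with $1\leq |A|\leq p$, one can find a finite median algebra $\Pi$ and a map $\Pi\to X$ which commutes with the medians up to an error $h(p)$, and whose image comes within distance $h(p)$ of each point of $A$.
\end{itemize}
A map $\Phi:X\to X$ is \emph{$C$-quasimedian} if $d(\Phi\mu(a,b,c),\mu(\Phi a,\Phi b,\Phi c))\leq C$ for all $a,b,c$. A coarse median on a finitely generated group is \emph{coarsely equivariant} if the left translations are uniformly quasimedian.
\end{defis}

The two versions are known to differ. Petyt and Spriano showed that the $(3,3,3)$ triangle group is not a hierarchically hyperbolic group (see~\cite{PS}), and Hoda showed that it has no proper cobounded action on an injective space (see~\cite{Hoda}). Recently Cashen, Chu and Tao determined which virtually abelian groups, and which Coxeter groups, have a coarsely equivariant coarse median (see~\cite{CCT}). Button proved that the CAT(0) groups of Leary and Minasyan (see~\cite{LM}) are not hierarchically hyperbolic groups (see~\cite{Button}), although they act geometrically on the product of a Euclidean space and a tree.

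In all these examples the obstruction disappears if one replaces the group by a quasi-isometric one. Virtually abelian groups and Coxeter groups are virtually hierarchically hyperbolic (see~\cite{CCT}), and a Leary--Minasyan group is quasi-isometric to $\Z^n\times F_2$. On the other hand, the quasi-isometry invariant obstructions of Haettel and of Munro--Petyt (see~\cite{Hae,MP}) rule out all coarse medians, equivariant or not. So one may ask whether the two versions agree up to quasi-isometry. Is a coarse median group always quasi-isometric to a group with a coarsely equivariant coarse median? Is a group which is a hierarchically hyperbolic space always quasi-isometric to a hierarchically hyperbolic group?

We show that both answers are negative, for the group
\[
G=\left\langle a,b,t,c_1,c_2,c_3 \ \middle|\
\begin{array}{l}
[a,b]=1,\quad ta^2b^{-1}t^{-1}=a^2b,\quad tab^2t^{-1}=a^{-1}b^2,\\[2pt]
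[a,c_1][c_2,c_3]=1
\end{array}\right\rangle .
\]
It is the amalgam of a Leary--Minasyan group and a surface group along $\langle a\rangle$. What we exclude is in fact much weaker than equivariance.

\begin{defis}
A set $\cF$ of self-maps of a metric space $X$ is \emph{coarsely transitive} if there are $L\geq1$, $C\geq 0$ and $o\in X$ such that $\cF$ consists of $(L,C)$-quasi-isometries, and each $x\in X$ is sent within distance $C$ of $o$ by some element of $\cF$. A coarse median is \emph{coarsely homogeneous} if there is a coarsely transitive set of uniformly quasimedian maps.
\end{defis}

\begin{mainthm}\label{thm:median}
The group $G$ has a coarse median. None of its coarse medians is coarsely homogeneous.
\end{mainthm}

Note that no bound is assumed on the rank of the coarse median, and that $\cF$ need not be a group. There is a parallel statement for injective metrics.

\begin{mainthm}\label{thm:injective}
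The group $G$ is quasi-isometric to an injective metric space. No injective metric space quasi-isometric to $G$ has a cobounded isometry group.
\end{mainthm}

These two results have the following consequences.

\begin{mainthm}\label{thm:HHG}
The group $G$ is CAT(0), and it is a hierarchically hyperbolic space. Let $H$ be any finitely generated group quasi-isometric to $G$. Then:
\begin{itemize}
\item $H$ has no coarsely equivariant coarse median;
\item $H$ is not a hierarchically hyperbolic group;
\item $H$ has no proper cobounded action on an injective metric space, on a Helly graph, or on a geodesic median space of any rank.
\end{itemize}
\end{mainthm}

Here is the idea of the proof. The Leary--Minasyan group acts on $\E^2\times T$, where $T$ is a tree, and it rotates the plane $\E^2$ by an irrational angle. A quasi-isometry can undo this rotation. The surfaces prevent that: they mark a family of lines whose directions are dense in the circle, and which every quasi-isometry must preserve. Homogeneity then leaves only finitely many types of horizontal directions in an asymptotic cone. But a Lipschitz median is linear to first order at a suitable point, and there the median intervals become arbitrarily thin as the direction approaches a coordinate plane.

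The use of line patterns to gain rigidity goes back to Schwartz and to Mosher--Sageev--Whyte (see~\cite{Sch,MSW}). Our Lemma~\ref{lem:lines} is an elementary instance of Papasoglu's theorem that quasi-isometries preserve splittings over two-ended subgroups (see~\cite{Pap}). The method of linearizing a median by differentiating a convex cube is due to Haettel (see~\cite{Hae}), and it is applied to virtually abelian groups in~\cite[Appendix~B]{CCT}.

\medskip

\textbf{Organization of the paper:} Section~\ref{sec:median} collects what we need about median algebras, and introduces the thickness of an interval. In Section~\ref{sec:group} we describe a model space for $G$, prove the existence statements, and show that quasi-isometries preserve the marked lines. Section~\ref{sec:cone} translates coarse transitivity to an asymptotic cone. Theorems~\ref{thm:median} and~\ref{thm:injective} are proved in Sections~\ref{sec:proofA} and~\ref{sec:proofB}, and Theorem~\ref{thm:HHG} is deduced in Section~\ref{sec:consequences}.

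\section{Median algebras}\label{sec:median}

A \emph{median algebra} is a set $M$ with a symmetric ternary operation $\mu$ such that $\mu(a,a,b)=a$ and $\mu(a,b,\mu(c,d,e))=\mu(\mu(a,b,c),\mu(a,b,d),e)$. The \emph{interval} $I(a,b)$ is the set of $x$ with $\mu(a,b,x)=x$. A subset is \emph{convex} if it contains the interval between any two of its points. The \emph{rank} of $M$ is the supremum of the $n$ such that the median algebra $\{0,1\}^n$ embeds in $M$. A \emph{wall} is a partition of $M$ into two non-empty convex sets. Two walls \emph{cross} if each side of one meets both sides of the other.

We use the following standard facts, for which we refer to~\cite[Sections~4--6]{Bow}.
\begin{itemize}
\item[(M1)] The map $x\mapsto\mu(a,b,x)$ is a homomorphism, and retracts $M$ onto the convex set $I(a,b)$. We have $I(x,a)\cap I(x,b)=I(x,\mu(x,a,b))$.
\item[(M2)] An interval $I(p,q)$ is a distributive lattice with least element $p$, for the operations $x\wedge y=\mu(p,x,y)$ and $x\vee y=\mu(q,x,y)$.
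\item[(M3)] Two disjoint non-empty convex sets are separated by a wall. The rank is the supremum of the cardinalities of finite families of pairwise crossing walls.
\item[(M4)] Let $J(A)=\bigcup_{a,b\in A}I(a,b)$. If $M$ has rank at most $r$, then the $r$-th iterate $J^r(A)$ is convex.
\end{itemize}

A median on a metric space is \emph{$k$-Lipschitz} if it is $k$-Lipschitz in each variable. It is \emph{locally convex} if every point has arbitrarily small convex neighbourhoods. By (M1), the intervals of a Lipschitz median on a geodesic space are path connected.

\begin{lem}\label{lem:cubes}
Let $M$ be a geodesic space with a $k$-Lipschitz median.
\begin{enumerate}
\item If $M$ has rank at least $n$, then $M$ contains a subspace homeomorphic to $[0,1]^n$.
\item If $M$ has finite rank, then it is locally convex.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an embedded copy of $\{0,1\}^n$. Let $p,q$ be opposite vertices, and let $e_1,\dots,e_n$ be the neighbours of $p$. In the lattice $I(p,q)$ we have $e_i\wedge e_j=p$ for $i\neq j$. Hence the continuous map
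\[
\prod_i I(p,e_i)\to I(p,q),\qquad (x_i)\mapsto x_1\vee\dots\vee x_n,
\]
has the continuous left inverse $x\mapsto (x\wedge e_i)_i$. Each $I(p,e_i)$ contains an arc, which gives~(1).

If $a,b\in B(x,\varepsilon)$, then $\mu(a,b,z)$ is within $2k\varepsilon$ of $\mu(x,x,z)=x$. So $J^r(B(x,\varepsilon))\subset B(x,(2k)^r\varepsilon)$, and (2) follows from (M4).
\end{proof}

\begin{thm}[{Bowditch, \cite[Theorem~2.2]{Bow}}]\label{thm:dimension}
In a locally convex topological median algebra of rank at most $r$, locally compact subsets have topological dimension at most $r$.
\end{thm}

\begin{pro}[{Haettel, \cite[Proposition~G]{Hae}}]\label{pro:cube}
Let $M$ be a geodesic space with a locally convex Lipschitz median of rank $r$. Then some convex subset of $M$ is the image of a biLipschitz median embedding $[0,1]^r\to M$.
\end{pro}

We now introduce the quantity which will distinguish directions.

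\begin{defi}
Let $M$ be a metric space with a Lipschitz median, let $p,q\in M$ and let $j\geq1$. The \emph{$j$-thickness} $\kappa_j(p,q)$ is the supremum of the $\delta>0$ for which there is a median embedding $\{0,1\}^j\to I(p,q)$ with $\delta$-separated image. We set $\kappa_j(p,q)=0$ if there is no such embedding. For a unit speed geodesic ray $c$, we set
\[
\kappa_j(c)=\limsup_{t\to0}\frac{\kappa_j(c(0),c(t))}{t}.
\]
\end{defi}

If the median is $k$-Lipschitz, then $I(p,q)$ lies within $k\,d(p,q)$ of $p$, so these numbers are finite.

\begin{lem}\label{lem:thickness}
Thickness has the following properties.
\begin{enumerate}
\item If the median is $k$-Lipschitz, then $|\kappa_j(p,q)-\kappa_j(p,q')|\leq 2k\,d(q,q')$.
\item An $L$-biLipschitz median isomorphism changes $\kappa_j(p,q)$ by a factor at most $L$. If it maps a geodesic ray $c$ onto a geodesic ray $c'$, then $L^{-2}\kappa_j(c)\leq\kappa_j(c')\leq L^2\kappa_j(c)$.
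\item In $[0,1]^r$ with the product median and the sup metric, and for $j\leq r$, the number $\kappa_j(p,q)$ is the $j$-th largest of $|p_1-q_1|,\dots,|p_r-q_r|$.
\end{enumerate}
\end{lem}

\begin{proof}
The homomorphism $x\mapsto\mu(p,q',x)$ takes values in $I(p,q')$, and moves each point of $I(p,q)$ by at most $k\,d(q,q')$. This gives (1). Assertion (2) is clear from the definitions.

For (3), call $s_j$ the $j$-th largest of these numbers. The interval $I(p,q)$ is a box, and its $j$ longest sides span an $s_j$-separated cube if $s_j>0$. Conversely, let $e:\{0,1\}^j\to I(p,q)$ be a median embedding. The sublevel sets of a coordinate $e_i$ are nested, and each is empty, the whole cube, or a codimension one face. So $e_i$ depends on at most one of the $j$ variables. Therefore some variable affects none of the coordinates of the $j-1$ longest sides. Changing this variable moves $e$ by at most $s_j$.
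\end{proof}

\section{The group and its marked lines}\label{sec:group}

The Leary--Minasyan group (see~\cite{LM}) is
\[
P=\langle a,b,t\mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle .
\]
It is an HNN extension of $\Z^2=\langle a,b\rangle$, and its Bass--Serre tree $T$ is regular of valence $10$. Let $a$ and $b$ act on the Euclidean plane $\E^2$ as the translations by the basis vectors $e_1$ and $e_2$, and let $t$ act as the rotation
\[
A=\begin{pmatrix}3/5&-4/5\\4/5&3/5\end{pmatrix}.
\]
The relations hold, since $A(2,-1)=(2,1)$ and $A(1,2)=(-1,2)$. Each vertex stabilizer acts on $\E^2$ as a lattice of translations. So $P$ acts freely, properly and cocompactly on the CAT(0) space
\[
Y=\E^2\times T .
\]
The rotation $A$ has infinite order, because its trace is not an algebraic integer.

We call the sets $\E^2\times\{s\}$ \emph{horizontal planes}, and the lines they contain \emph{horizontal lines}. Let $s_0$ be the vertex fixed by $\Z^2$. The \emph{marked lines} of $Y$ are the $P$-translates of $\ell_0=\R e_1\times\{s_0\}$. They are pairwise disjoint, and the stabilizer of $\ell_0$ is $\langle a\rangle$.

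Define the \emph{height} of the vertex $gs_0$ as the exponent sum of $t$ in $g$. Over a vertex of height $m$, the marked lines have direction $A^me_1$ and are spaced at distance $1$. Every vertex of height $m$ has a neighbour of height $m+1$.

Let $\Sigma$ be a closed hyperbolic surface of genus $2$ with a non-separating simple closed geodesic of length $1$. Glue $\Sigma$ to $P\backslash Y$ by identifying this geodesic with $\langle a\rangle\backslash\ell_0$. The result is a compact non-positively curved space (see~\cite[II.11.6]{BH}), with fundamental group $G=P*_{\langle a\rangle}\pi_1\Sigma$. Let $X$ be its universal cover. This is a proper CAT(0) space on which $G$ acts geometrically.

The space $X$ is a tree of convex copies of $Y$ and of $\HH^2$, glued along marked lines. We call the copies of $Y$ \emph{blocks}, and we identify $Y$ with one of them. A bounded subset of $X$ meets only finitely many marked lines.

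Given a block $Y'$, the space $X$ is obtained by attaching one \emph{branch} $X_\ell$ along each marked line $\ell\subset Y'$. This branch contains the copy of $\HH^2$ through $\ell$, and a path can leave it only through $\ell$. Consequently
\begin{equation}\label{eq:branches}
\begin{aligned}
d(x,Y')&=d(x,\ell) &&\text{for } x\in X_\ell,\\
d(x,x')&\geq d(x,Y')+d(x',Y') &&\text{for } x\in X_\ell,\ x'\in X_{\ell'},\ \ell\neq\ell' .
\end{aligned}
\end{equation}

\begin{pro}\label{pro:positive}
The group $G$ is hyperbolic relative to $P$. It is coarse median, it is a hierarchically hyperbolic space, and it is quasi-isometric to an injective metric space.
\end{pro}

\begin{proof}
The group $\pi_1\Sigma$ is hyperbolic relative to the maximal cyclic subgroup $\langle a\rangle$. Amalgamating a finitely generated group $P$ along this peripheral subgroup gives a group hyperbolic relative to $P$, by~\cite[Theorem~0.1]{Dah}.

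The group $P$ is quasi-isometric to a product of three trees. So it is coarse median, and it is a hierarchically hyperbolic space. Each of these two properties passes from the peripheral subgroups to a relatively hyperbolic group, by~\cite{BowRH} and~\cite[Theorem~9.1]{BHS} respectively. Finally, every hierarchically hyperbolic space is quasi-isometric to an injective metric space, by~\cite[Theorem~A]{HHP}.
\end{proof}

\begin{lem}\label{lem:blocks}
For all $L,C$ there is $D_0$ such that any $(L,C)$-quasi-isometry of $X$ maps each block within Hausdorff distance $D_0$ of a block.
\end{lem}

\begin{proof}
The asymptotic cones of $P$ have no cut points, since they are biLipschitz to products of $\E^2$ with real trees. By~\cite[Theorem~1.7]{DS}, a quasi-isometric embedding of such a group in a relatively hyperbolic group has image in a neighbourhood of a peripheral coset, of radius depending only on the groups and the constants. So a quasi-isometry maps each block into a uniform neighbourhood of a block, and so does its quasi-inverse.

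It remains to see that no block lies in a bounded neighbourhood of another. By~\eqref{eq:branches} it would then lie in a bounded neighbourhood of a line, which is impossible as it contains a flat plane.
\end{proof}

\begin{lem}\label{lem:lines}
For all $L,C$ there is $D$ with the following property. Let $\Phi$ be an $(L,C)$-quasi-isometry of $X$, and let $Y'$ be the block close to $\Phi(Y)$. For every marked line $\ell\subset Y$, the set $\Phi(\ell)$ lies in the $D$-neighbourhood of a marked line $\ell'\subset Y'$.
\end{lem}

\begin{proof}
Fix $R$ such that $R/L-C-D_0>L+C$. In the copy of $\HH^2$ through $\ell$, let $\gamma$ be one of the two curves at constant distance $R$ from $\ell$. Every $z\in\gamma$ is at distance $R$ from $Y$, so
\[
L+C<d(\Phi z,Y')\leq LR+C+D_0 .
\]
Points of $\gamma$ at distance at most $1$ have images at distance at most $L+C$. By~\eqref{eq:branches}, these images lie in the same branch of $Y'$. As $\gamma$ is connected, $\Phi(\gamma)$ lies in a single branch $X_{\ell'}$, and hence within $LR+C+D_0$ of $\ell'$. Each point of $\ell$ is at distance $R$ from $\gamma$, so we can take $D=2LR+2C+D_0$.
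\end{proof}

\section{Ultralimits of coarsely transitive sets}\label{sec:cone}

Fix a non-principal ultrafilter $\omega$ on $\N$ and a point $o\in X$. Let $X_\omega$ be the ultralimit of the spaces $(X,d/n,o)$, with base point $o_\omega$. It contains the ultralimit $Y_\omega=\E^2\times T_\omega$ of the block $Y$, where $T_\omega$ is a real tree. We speak of horizontal planes and lines in $Y_\omega$, and in the ultralimits of other blocks, as before.

\begin{lem}\label{lem:treegraded}
The cone $X_\omega$ has the following properties.
\begin{enumerate}
\item For each $x\in X_\omega\setminus Y_\omega$ there is $c\in Y_\omega$ such that every path from $x$ to $Y_\omega$ passes through $c$.
\item No subspace of $X_\omega$ is homeomorphic to $[0,1]^4$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\cite[Theorem~1.11]{DS}, relative hyperbolicity implies that $X_\omega$ is tree-graded, its pieces being the ultralimits of sequences of blocks. In a tree-graded space, every path from a point to a piece passes through the projection of that point to the piece. Moreover, every path connected subset without cut points lies in a piece (see~\cite[Section~2]{DS}).

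The first fact is (1). For (2), each piece is the product of $\E^2$ and a real tree, so its compact subsets have dimension at most $3$.
\end{proof}

The next lemma is where the irrationality of the rotation is used.

\begin{lem}\label{lem:dense}
Every horizontal line of $Y_\omega$ is the ultralimit of a sequence of marked lines of $Y$.
\end{lem}

\begin{proof}
Suppose the line passes through the point represented by $(u_n,s_n)\in\E^2\times T$, and has unit direction $v$. Within distance $\sqrt n+1$ of $s_n$ there are vertices of $\lfloor\sqrt n\rfloor+1$ consecutive heights. Since $A$ is a rotation of infinite order, the corresponding directions $A^me_1$ are $\varepsilon_n$-dense in the unit circle, where $\varepsilon_n\to0$.

Choose one of these vertices $s_n'$ whose direction is $\varepsilon_n$-close to $v$, and a marked line $\ell_n$ over $s_n'$ passing within distance $1$ of $(u_n,s_n')$. The sequence $(\ell_n)$ converges to the given line.
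\end{proof}

An oriented marked line $\lambda$ of $X$ defines a geodesic ray $c_\lambda$ in $X_\omega$, issuing from $o_\omega$. We write $\Pi_\lambda$ for the ultralimit of the horizontal plane containing $\lambda$. For $y\in Y_\omega$ and a unit vector $v\in\E^2$, we write $c_{y,v}$ for the horizontal ray from $y$ with direction $v$.

\begin{pro}\label{pro:finite}
Let $\cF$ be a coarsely transitive set of $(L,C)$-quasi-isometries of $X$. There is a finite set $\cL$ of oriented marked lines with the following property. For every $y\in Y_\omega$ and every unit vector $v$, there are $\lambda\in\cL$ and a sequence $(\Phi_n)$ in $\cF$ whose ultralimit $\Phi_\omega$ satisfies:
\begin{enumerate}
\item $\Phi_\omega$ is an $L$-biLipschitz homeomorphism of $X_\omega$;
\item $\Phi_\omega$ maps the ray $c_{y,v}$ onto the ray $c_\lambda$;
\item $\Phi_\omega$ maps the horizontal plane through $y$ affinely onto $\Pi_\lambda$.
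\end{enumerate}
\end{pro}

\begin{proof}
After increasing $C$, we may assume that the base point in the definition of coarse transitivity is $o$. Let $D$ be given by Lemma~\ref{lem:lines}. Let $\cL$ be the finite set of oriented marked lines which come within $C+D$ of $o$.

By Lemma~\ref{lem:dense}, the line containing $c_{y,v}$ is the ultralimit of marked lines $\ell_n\subset Y$. Represent $y$ by points $y_n\in\ell_n$, and choose $\Phi_n\in\cF$ with $d(\Phi_ny_n,o)\leq C$. Then $d(\Phi_no,o)\leq L\,d(o,y_n)+2C$. So the ultralimit $\Phi_\omega$ is defined, is an $L$-biLipschitz homeomorphism of $X_\omega$, and sends $y$ to $o_\omega$.

By Lemma~\ref{lem:lines}, $\Phi_n(\ell_n)$ lies in the $D$-neighbourhood of a marked line $\ell_n'$, and this line comes within $C+D$ of $o$. Hence $\ell_n'$ equals a fixed line $\ell'$ for $\omega$-almost every $n$. A biLipschitz embedding of a line in a line is onto, so (2) holds for one of the two orientations $\lambda$ of $\ell'$.

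Let $Y'$ be the block containing $\ell'$. It is the block close to $\Phi_n(Y)$ for $\omega$-almost every $n$. By Lemmas~\ref{lem:dense} and~\ref{lem:lines} again, $\Phi_\omega$ maps every horizontal line of $Y_\omega$ onto a horizontal line of $Y'_\omega$. The horizontal lines of $Y'_\omega$ through $o_\omega$ lie in $\Pi_\lambda$, so the horizontal plane through $y$ is mapped into $\Pi_\lambda$.

This biLipschitz map between planes has closed image, and it has open image by invariance of domain. It is therefore a bijection. As it takes lines to lines, it is affine.
\end{proof}

\section{Proof of Theorem~\ref{thm:median}}\label{sec:proofA}

The existence statement is part of Proposition~\ref{pro:positive}. A coarse median can be transported by a quasi-isometry, and conjugating a coarsely transitive set shows that coarse homogeneity is preserved. So assume, for a contradiction, that $X$ has a coarse median $\mu$ and a coarsely transitive set $\cF$ of uniformly quasimedian $(L,C)$-quasi-isometries.

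The ultralimit of $\mu$ is a Lipschitz median on $X_\omega$ (see~\cite[Section~9]{Bow}), which we still denote by $\mu$. The maps $\Phi_\omega$ of Proposition~\ref{pro:finite} are automorphisms of this median algebra.

\begin{lem}\label{lem:convex}
The subset $Y_\omega$ is convex in $X_\omega$. It is a locally convex median algebra of rank $3$.
\end{lem}

\begin{proof}
Suppose that $p,q\in Y_\omega$ and $x\in I(p,q)\setminus Y_\omega$. Let $c\in Y_\omega$ be given by Lemma~\ref{lem:treegraded}(1). The intervals $I(x,p)$ and $I(x,q)$ are path connected, so both contain $c$. But their intersection is $\{x\}$ by (M1). This contradiction shows that $Y_\omega$ is convex.

The rank of $Y_\omega$ is at most $3$, by Lemmas~\ref{lem:cubes}(1) and~\ref{lem:treegraded}(2). So $Y_\omega$ is locally convex by Lemma~\ref{lem:cubes}(2). As it contains a copy of $\E^3$, its rank is at least $3$ by Theorem~\ref{thm:dimension}.
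\end{proof}

By Proposition~\ref{pro:cube}, there is a median embedding $f:[0,1]^3\to Y_\omega$ with convex image $Q$, which is $\Lambda$-biLipschitz for the sup metric on the cube and some $\Lambda\geq 1$. The set $Q$ is the interval between $p=f(0,0,0)$ and $q=f(1,1,1)$. Define
\[
g=(g_1,g_2,g_3):Y_\omega\to[0,1]^3,\qquad g(x)=f^{-1}(\mu(p,q,x)).
\]
This is a Lipschitz median homomorphism, and $g\circ f$ is the identity.

\begin{lem}\label{lem:degenerate}
Each point of $Y_\omega\setminus Q$ has a neighbourhood on which one of $g_1,g_2,g_3$ is constant.
\end{lem}

\begin{proof}
Since $Q$ is compact, the point has a convex neighbourhood $N$ in $Y_\omega$ disjoint from $Q$. By (M3), some wall $W_0$ separates $N$ from $Q$.

Suppose that no $g_i$ is constant on $N$, and choose $r_i$ strictly between two values taken by $g_i$ on $N$. The sets $\{g_i\leq r_i\}$ and $\{g_i>r_i\}$ form a wall $W_i$. As $0<r_i<1$, the walls $W_1,W_2,W_3$ pairwise cross inside $Q$. Both sides of $W_i$ meet both $N$ and $Q$, so $W_i$ also crosses $W_0$. We get four pairwise crossing walls, which contradicts (M3) and Lemma~\ref{lem:convex}.
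\end{proof}

For a segment $\sigma\subset T_\omega$, we regard $\E^2\times\sigma$ as a slab in $\E^3$, with its Lebesgue measure.

\begin{lem}\label{lem:slab}
There is a segment $\sigma\subset T_\omega$ such that $Q$ meets the slab $F=\E^2\times\sigma$ in a set of positive measure.
\end{lem}

\begin{proof}
Let $S\subset T_\omega$ be the subtree spanned by a finite $\varepsilon$-net in the projection of $Q$ to $T_\omega$. The nearest point projection $\pi:Y_\omega\to\E^2\times S$ moves each point of $Q$ by at most $\varepsilon$. For $\varepsilon$ small, the continuous map $\varphi=g\circ\pi\circ f$ therefore moves each point of $[0,1]^3$ by at most $1/4$.

For $w\in[1/4,3/4]^3$, the map $z\mapsto w+z-\varphi(z)$ sends $[0,1]^3$ to itself. By Brouwer's theorem it has a fixed point, so $w$ is in the image of $\varphi$. Hence $g(\E^2\times S)$ has positive measure. As $S$ is a finite union of segments, $g(F)$ has positive measure for some slab $F=\E^2\times\sigma$.

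By Lemma~\ref{lem:degenerate}, the set $g(F\setminus Q)$ lies in countably many planes. So $g(F\cap Q)$ has positive measure. Since $g$ is Lipschitz, $F\cap Q$ has positive measure too.
\end{proof}

By the theorems of Lebesgue and Rademacher, we can choose a density point $y\in F\cap Q$, interior to $F$, at which $g|_F$ is differentiable. Let $\xi_1,\xi_2,\xi_3$ be the restrictions to horizontal vectors of the differentials of $g_1,g_2,g_3$ at $y$. These are linear forms on $\E^2$.

Fix a unit vector $v\in\E^2$. Since $y$ is a density point, there are points $y_t\in F\cap Q$ with $d(y_t,c_{y,v}(t))=o(t)$ as $t\to0$. Then
\begin{equation}\label{eq:diff}
g_i(y_t)-g_i(y)=t\,\xi_i(v)+o(t)\qquad (i=1,2,3).
\end{equation}
As $g$ is biLipschitz on $Q$, the forms $\xi_i$ are not all zero. Let $j\geq1$ be the number of non-zero ones, and set
\[
s(v)=\min\{\,|\xi_i(v)| : \xi_i\neq0\,\}.
\]
This is the $j$-th largest of the three numbers $|\xi_i(v)|$. The function $s$ is continuous on the unit circle, and its zero set is finite and non-empty. Hence
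\begin{equation}\label{eq:small}
s\ \text{takes arbitrarily small positive values.}
\end{equation}

We now compute thicknesses in $X_\omega$. By Lemma~\ref{lem:thickness}(1), we have $\kappa_j(y,c_{y,v}(t))=\kappa_j(y,y_t)+o(t)$. The interval $I(y,y_t)$ lies in the convex set $Q$. So by Lemma~\ref{lem:thickness}(2) and (3), and by~\eqref{eq:diff}, the number $\kappa_j(y,y_t)$ is within a factor $\Lambda$ of $t\,s(v)+o(t)$. It follows that
\[
\Lambda^{-1}s(v)\leq\kappa_j(c_{y,v})\leq\Lambda\, s(v).
\]

By Proposition~\ref{pro:finite}, an $L$-biLipschitz median automorphism of $X_\omega$ maps $c_{y,v}$ onto $c_\lambda$ for some $\lambda\in\cL$. Lemma~\ref{lem:thickness}(2) then gives
\[
(\Lambda L^2)^{-1}s(v)\leq\kappa_j(c_\lambda)\leq\Lambda L^2\,s(v).
\]
Thus, whenever $s(v)>0$, the number $\kappa_j(c_\lambda)$ is positive and $s(v)\geq(\Lambda L^2)^{-1}\kappa_j(c_\lambda)$. Since $\cL$ is finite, the positive values of $s$ are bounded away from $0$. This contradicts~\eqref{eq:small}, and proves Theorem~\ref{thm:median}. \qed

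\section{Proof of Theorem~\ref{thm:injective}}\label{sec:proofB}

The existence statement is again part of Proposition~\ref{pro:positive}. Assume, for a contradiction, that $Z$ is an injective metric space with cobounded isometry group, and that $\psi:X\to Z$ is a quasi-isometry, with quasi-inverse $\bar\psi$. The maps $\bar\psi\circ h\circ\psi$, where $h$ ranges over the isometries of $Z$, form a coarsely transitive set $\cF$. The formula
\[
\rho\big((x_n),(x_n')\big)=\lim_\omega\frac1n\,d_Z(\psi x_n,\psi x_n')
\]
defines a metric on $X_\omega$ which is biLipschitz equivalent to the original one. It identifies $X_\omega$ with an asymptotic cone of $Z$. The maps $\Phi_\omega$ of Proposition~\ref{pro:finite} are isometries for $\rho$.

Fix a horizontal plane $\Pi\subset Y_\omega$.

\begin{lem}\label{lem:round}
There are a Euclidean norm $|\cdot|$ on $\Pi$ and a function $\phi$ such that $\rho(p,q)=\phi(|p-q|)$ for all $p,q\in\Pi$. Moreover, $\phi(t)/t$ has a limit in $(0,\infty)$ as $t\to0$.
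\end{lem}

\begin{proof}
For $y\in\Pi$, let $K_y$ be the group of affine bijections of $\Pi$ which fix $y$ and preserve $\rho$. Since $\rho$ is biLipschitz to a norm on $\Pi$, this is a compact subgroup of $\mathrm{GL}(2,\R)$.

Suppose that Proposition~\ref{pro:finite} assigns the same $\lambda\in\cL$ to two directions $v$ and $v'$ at $y$, with maps $\Phi_\omega$ and $\Phi'_\omega$. Then $(\Phi'_\omega)^{-1}\circ\Phi_\omega$ restricts to an element of $K_y$ taking $c_{y,v}$ to $c_{y,v'}$. So $K_y$ has finitely many orbits of rays, and is infinite. An infinite compact subgroup of $\mathrm{GL}(2,\R)$ contains all the rotations of some Euclidean norm.

In particular, the half-turn about each point of $\Pi$ preserves $\rho$. Products of two half-turns give all translations. So $\rho$ is invariant under translations and under the rotations of a Euclidean norm, which gives the first assertion.

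The function $\phi$ is subadditive, and satisfies $B^{-1}t\leq\phi(t)\leq Bt$ for some $B$. For $0<t<\tau$ we get $\phi(\tau)\leq(\tau/t)\phi(t)+Bt$. Letting $t\to0$ shows that $\phi(t)/t$ converges to $\sup_\tau\phi(\tau)/\tau$.
\end{proof}

Take a regular octagon in $(\Pi,|\cdot|)$, and label its pairs of opposite vertices $p_i^+,p_i^-$, for $1\leq i\leq4$. The four distances $\rho(p_i^+,p_i^-)$ have a common value $2r$. If the octagon is small enough, Lemma~\ref{lem:round} shows that all other distances between vertices are less than $2r$. Choose $\delta\in(0,r)$ such that they are less than $2r-2\delta$.

Represent $p_i^\pm$ by points $p_{i,n}^\pm\in Z$. Let $V_n$ be the set of these eight points, and let $r_{i,n}=\frac12d_Z(p_{i,n}^+,p_{i,n}^-)$. For $\omega$-almost every $n$, the eight points are distinct, we have $r_{i,n}>\delta n$, and
\[
d_Z(p_{i,n}^{\epsilon},p_{i',n}^{\epsilon'})\leq r_{i,n}+r_{i',n}-2\delta n
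\qquad\text{for } i\neq i' \text{ and all signs }\epsilon,\epsilon' .
\]
For $w\in[-\delta n,\delta n]^4$, define $f_w:V_n\to\R$ by $f_w(p_{i,n}^\pm)=r_{i,n}\pm w_i$. Then $f_w(p)+f_w(q)\geq d_Z(p,q)$ for all $p,q\in V_n$, with equality when $p$ and $q$ are opposite vertices. So $f_w$ is minimal among the functions satisfying these inequalities. This means that it is a point of the injective hull $E(V_n)$, whose metric is the sup metric (see~\cite[Section~3]{Lang}). The map $w\mapsto f_w$ is an isometric embedding for the sup metric.

As $Z$ is injective, the inclusion $V_n\subset Z$ extends to an isometric embedding $E(V_n)\to Z$ (see~\cite[Theorem~3.3]{Lang}). Thus $Z$ contains an isometric copy of the cube $[-\delta n,\delta n]^4$, centred at distance $r_{1,n}$ from $p_{1,n}^+$. In the ultralimit, $(X_\omega,\rho)$ contains an isometric copy of $[-\delta,\delta]^4$. This contradicts Lemma~\ref{lem:treegraded}(2), and proves Theorem~\ref{thm:injective}. \qed

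\section{Proof of the consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:HHG}]
The group $G$ acts geometrically on the CAT(0) space $X$, and it is a hierarchically hyperbolic space by Proposition~\ref{pro:positive}. Let $H$ be quasi-isometric to $G$.

A coarsely equivariant coarse median on $H$ would be coarsely homogeneous. Transporting it to $G$ would contradict Theorem~\ref{thm:median}.

A geodesic space on which $H$ acts properly and coboundedly is quasi-isometric to $H$. If it is a median space, its median is a coarse median preserved by all isometries, and Theorem~\ref{thm:median} is again contradicted. It cannot be injective, by Theorem~\ref{thm:injective}.

Finally, a group acting properly and coboundedly on a Helly graph also acts properly and coboundedly on an injective metric space, namely the injective hull of the graph (see~\cite{CCGHO}). Hierarchically hyperbolic groups have such actions as well (see~\cite[Theorem~A]{HHP}). So $H$ belongs to neither class.
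\end{proof}

\end{document}
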